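\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\As}{\mathcal A}
\newcommand{\Ah}{\widehat{\mathcal A}}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Ds}{\mathcal D}
\newcommand{\Fs}{\mathcal F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ms}{\mathcal M}
\newcommand{\Ns}{\mathcal N}
\newcommand{\Os}{\mathcal O}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sa}{\mathrm{sa}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Stable Quantum Systems in Anti--de Sitter Space:\\
Strict Locality, Decay of Commutators and Local Subnets}
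\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Buchholz and Summers deduced from the stability of a vacuum
$\Omega$ on $n$-dimensional anti--de Sitter space, $n\geq3$, that the
commutator $[A,B]$ of observables in complementary wedges has zero vacuum
expectation value. We determine how much operator commutativity accompanies
this weak locality. If the energy levels have finite multiplicity, the
orthogonal complement of the vectors $[A,B]\Omega$ is exactly the Hilbert
space of a strictly local subnet, on which the PCT operator acts
geometrically. Under the original assumptions alone, either the theory is
strictly local, or the commutator terms in its three-point functions decay
with the distance $\ell$ precisely like $e^{-h\ell}$, where $h$ is the lowest
energy not accounted for by that subnet. So commutators which decay faster
than every exponential vanish. We also give a necessary and sufficient
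condition for this subnet to contain observables localized in double cones,
and we exhibit for each $n\geq3$ a stable theory with a regular energy
spectrum which has no local subnet at all.
\end{abstract}

\section{Introduction and basic assumptions}

In anti--de Sitter space (AdS), thermodynamic stability has consequences which
elsewhere are postulated in the name of causality. Continuing \cite{BFS},
Buchholz and Summers \cite{BS} proved that a passive vacuum state has the Unruh
temperature, gives rise to a PCT operator, and is weakly local. Strich
\cite{St} carried these conclusions over to other symmetric space--times, and
Morinelli and Neeb \cite{MN} analyzed the underlying modular structure for
general Lie groups. Weak locality concerns a single matrix element of a
commutator, and there are stable theories in which the commutator itself is not
zero. The purpose of this paper is to describe exactly what lies between weak
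and strict locality.

We adopt the setting of \cite{BS}, with $n\geq3$ throughout. AdS is the quadric
\begin{equation}
x\cdot x\doteq x_0^2-x_1^2-\dots-x_{n-1}^2+x_n^2=1
\end{equation}
in $\RR^{n+1}$, and $G=\mathrm{SO}_0(2,n-1)$. The boosts or rotations in the
$\mu$--$\nu$--plane are denoted by $\lambda_{\mu\nu}(t)$. The wedges are the
images under $G$ of
\begin{equation}
W_R=\{x\mid x_1>|x_0|,\ x_n>0\}.
\end{equation}
This wedge has two complements: the opposite wedge
$W_R'=\{x\mid -x_1>|x_0|,\ x_n>0\}$ and the conjugate wedge $-W_R'$. We treat
both at once. Let $W_R^\perp$ be either of them, and put
$(\lambda W_R)^\perp=\lambda W_R^\perp$. Two wedges are \emph{separated} if
$W_1\subset W_2^\perp$. We write $V\Subset W$ if $\lambda V\subset W$ for all
$\lambda\in G$ near the identity, and call $V_1,V_2$ \emph{properly separated}
if $V_1\Subset V_2^\perp$. The geometric facts we use are collected in
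Appendix~\ref{geometry}.

The standing assumptions are those of \cite{BS}.
\begin{enumerate}
\item[(i)] $U$ is a nontrivial continuous unitary representation of $G$ on a
separable Hilbert space $\Hs$. We write
$U(\lambda_{\mu\nu}(t))=e^{itM_{\mu\nu}}$ and $H=M_{0n}$.
\item[(ii)] $W\mapsto\As(W)$ is an isotonous family of von Neumann algebras on
$\Hs$, generating the global algebra $\As$.
\item[(iii)] $U(\lambda)\As(W)U(\lambda)^{-1}=\As(\lambda W)$ for all
$\lambda\in G$.
\item[(iv)] The unit vector $\Omega$ is cyclic for $\As$, and its state
$\omega$ is passive, weakly mixing and noncentral, in the sense of \cite{BS},
for the geodesic and the uniformly accelerated observers.
\end{enumerate}
They enter our arguments through the following results of \cite[Sect.~2]{BS}.
The vector $\Omega$ is $U$-invariant, and it is cyclic and separating for each
$\As(W)$. The energy $H$ is positive, so its spectrum consists of nonnegative
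integers. The modular objects $\Delta,J$ of $(\As(W_R),\Omega)$ satisfy
\begin{equation}\label{modular}
\Delta^{it}=e^{-2\pi itM_{01}},\qquad JU(\lambda)J=U(\theta\lambda\theta),
\qquad \theta=\mathrm{diag}(-1,-1,1,\dots,1),
\end{equation}
and those of $(\As(W_R^\perp),\Omega)$ are $\Delta^{-1},J$. Finally, weak
locality holds:
\begin{equation}\label{weak}
\langle\Omega,[A,B]\Omega\rangle=0,\qquad A\in\As(W),\ B\in\As(W^\perp).
\end{equation}
Parts of \cite{BS} also require the condition (NC) that the eigenvalue $m$ of
$H$ has multiplicity at most $e^{c\,m^k}$, for some $c>0$ and $k<1$. We do not
assume it.

Our main result identifies all vectors which can replace the left-hand $\Omega$
in \eqref{weak}. Define the \emph{local core} of the theory by
\begin{equation}
\As_0(W)\doteq\As(W)\cap\As(W^\perp)',\qquad \Hs_0\doteq[\As_0(W)\Omega],
\end{equation}
where square brackets around a set of vectors denote its closed linear span.
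For separated wedges, let $\Zs(W_1,W_2)$ be the closed span of the vectors
$[A,B]\Omega$ with $A\in\As(W_1)$, $B\in\As(W_2)$. Theorem~\ref{main} states
that
\begin{equation}\label{identity}
\Hs=\Hs_0\oplus\Zs(W_1,W_2),
\end{equation}
however far apart the wedges are, provided the eigenvalues of $H$ have finite
multiplicity. Thus one more vector with the property \eqref{weak}, linearly
independent of $\Omega$, already forces the existence of a nontrivial net of
bounded, strictly local observables. Without any assumption on multiplicities,
$\Zs(W_1,W_2)$ and $\Hs\ominus\Hs_0$ have the same lowest energy $h$, and $h$
is the exact decay rate of the commutators in three-point functions
(Theorem~\ref{decay}). In Section~\ref{nets} we turn to the question, left open
in \cite{BS}, of local nets in dimension $n\geq3$.

The closest earlier results known to us are the following. For Wightman fields
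on Minkowski space, sufficiently fast decay of commutators implies locality
\cite{BP}; there is no intermediate subnet in that statement. Weak
commutativity of fields is converted into commutativity of algebras in
\cite{DSW} by means of energy bounds, which are not at our disposal here.
Nonlocal nets on the circle, which correspond to $n=2$, and the local nets
derived from them are studied in \cite{DLR,LR,LTU}. We borrow two tools: the
scaling of observables to a point, due to Fredenhagen and J\"or\ss\ \cite{FJ},
and an operator identity of Schroer and Wiesbrock proved in \cite{BDL}. The new
step is Proposition~\ref{key}, which replaces energy bounds by a
Reeh--Schlieder argument.

\section{The local core}

By a \emph{net} we mean an isotonous and covariant family of von Neumann
algebras indexed by the wedges. Besides $\As$ we need the dual net
$\Ah(W)\doteq\As(W^\perp)'$. The algebras $\As(W)$ and $\Ah(W)$ have the same
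modular objects $\Delta_W,J_W$, and $\As_0(W)=\As(W)\cap\Ah(W)$. We write
$\lambda_W(t)$ for the boosts which leave $W$ invariant, and $E_m$ for the
projection onto $\ker(H-m)$. We begin with some standard consequences of the
positivity of the energy.

\begin{lemma}\label{span}
Let $S\subset\Hs$ and let $N$ be a neighborhood of the identity in $G$. Then
$[U(N)S]=[U(G)S]$.
\end{lemma}

\begin{proof}
Let $\Phi\perp U(N)S$ and $\Psi\in S$, and let $H_1,\dots,H_r$ be conjugates of
$H$ under $U(G)$. The function
$\langle\Phi,e^{it_1H_1}\cdots e^{it_rH_r}\Psi\rangle$ vanishes near the
origin. In each variable it is the boundary value of a function holomorphic in
the upper half plane, so it vanishes identically. Such products exhaust $U(G)$,
because the conjugates of the generator of $\lambda_{0n}$ span the Lie algebra.
\end{proof}

\begin{lemma}\label{subnet}
(a) Let $\Cs\subset\As$ be a net. Then $[\Cs(W)\Omega]$ is $U$-invariant and
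independent of $W$. The projection $P$ onto this space commutes with $J$, and
there is a conditional expectation $\varepsilon:\As(W)\to\Cs(W)$ with
$\varepsilon(A)\Omega=PA\Omega$.

(b) If $V\subset W$, the algebras $\As(\lambda_W(t)V)$, $t\in\RR$, generate
$\As(W)$. The same holds for $\Ah$.

(c) The spaces $\Zs(W_1,W_2)$ are $U$-invariant.
\end{lemma}

\begin{proof}
(a) Choose $V\Subset W$. By Lemma~\ref{span}, $[\Cs(W)\Omega]$ contains
$U(G)\Cs(V)\Omega$, hence $\Cs(W_1)\Omega$ for every wedge $W_1$. The rest is
Takesaki's theorem \cite{Ta}, since $\Cs(W)$ is invariant under the modular
group of $\As(W)$.

(b) The generated algebra is invariant under the modular group and has $\Omega$
as a cyclic vector, so the same theorem applies.

(c) If $V_i\Subset W_i$, then $\Zs(W_1,W_2)$ contains $U(G)\Zs(V_1,V_2)$ by
Lemma~\ref{span}. The spaces $\Zs(V_1,V_2)$ are total in $\Zs(W_1,W_2)$.
Indeed, $\lambda_{1n}(\ell)W_R\Subset W_R$ for $\ell>0$ \cite[App.~B]{BS}, so
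each element of $\As(W_i)$ is a strong limit of translates of itself which lie
in such algebras $\As(V_i)$.
\end{proof}

In particular, $\Hs_0$ does not depend on $W$. Let $P_0$ be the projection onto
it and $\varepsilon_0$ the corresponding expectation. We call the theory
\emph{strictly local} if $\As(W)$ and $\As(W^\perp)$ commute. By
Lemma~\ref{subnet}(a), this is the case exactly if $P_0=1$. Put
\begin{equation}
h\doteq\min\{m\mid E_m(1-P_0)\neq0\},
\end{equation}
with $h=\infty$ in the strictly local case. On the core, the PCT operator of
\cite{BS} acts on the observables, and not merely on the group.

\begin{prop}\label{core}
One has $J\As_0(\lambda W_R)J=\As_0(\theta\lambda\theta W_R^\perp)$ for
$\lambda\in G$. For opposite wedges this reads $J\As_0(W)J=\As_0(\theta W)$. On
$\Hs_0$, the algebras $\As_0(W)$ and $\As_0(W^\perp)$ are each other's
commutants. Moreover,
\begin{equation}\label{easy}
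P_0[A,B]P_0=0,\qquad A\in\As(W),\ B\in\As(W^\perp).
\end{equation}
\end{prop}

\begin{proof}
Conjugation by $J$ takes $\As(W_R)$ to $\Ah(W_R^\perp)$ and $\Ah(W_R)$ to
$\As(W_R^\perp)$. Together with \eqref{modular} this gives the action on
$\As_0$. The statement about commutants follows, because $J$ restricts to the
modular conjugation of $\As_0(W_R)$ on $\Hs_0$. If $C_1,C_2\in\As_0(W)$, then
$\omega(C_1[A,B]C_2)=\omega([C_1AC_2,B])=0$ by \eqref{weak}.
\end{proof}

Relation \eqref{easy} shows that $\Zs(W_1,W_2)\perp\Hs_0$. For the converse we
have to produce bounded local operators from a vector.

\section{From vectors to local operators}

A vector $\psi$ will be called \emph{tempered} for a von Neumann algebra $\Rs$
if there are constants $c>0$ and $0<\vartheta\leq1$ with
\begin{equation}\label{tempered}
\|Y\psi\|\leq c\,\|Y\|^{1-\vartheta}\|Y\Omega\|^{\vartheta},\qquad Y\in\Rs .
\end{equation}
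The vectors in $\Rs'\Omega$ are examples, with $\vartheta=1$. In what follows,
operators on $\Hs$ act diagonally on $\Hs\oplus\Hs$.

\subsection{A Reeh--Schlieder property}

\begin{lemma}\label{RS}
Let $\Rs$ be one of the nets $\As,\Ah$, let $\psi$ be tempered for $\Rs(W)$,
and put $\Psi=\Omega\oplus\psi$. Then $[\Rs(V)\Psi]=[\Rs(W)\Psi]$ for every
wedge $V\subset W$.
\end{lemma}

\begin{proof}
Let $\sigma_t(Y)=\Delta_W^{it}Y\Delta_W^{-it}$. We first show that for
$Y\in\Rs(W)$ and $\Phi\in\Hs\oplus\Hs$ the bounded continuous function
$f(t)=\langle\Phi,\sigma_t(Y)\Psi\rangle$ vanishes identically if it vanishes
on an interval.

Choose a Schwartz function $\chi$ such that
$\hat\chi(p)=\int\chi(s)e^{ips}ds$ has support in $[-1,1]$ and
$\sum_{k\in\mathbb Z}\hat\chi(p-k)=1$. Put
$Y_k=\int\chi(s)e^{-iks}\sigma_s(Y)\,ds$. These operators are uniformly
bounded, and $Y_k\Omega=\hat\chi(\log\Delta_W-k)Y\Omega$. Since $Y\Omega$ is in
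the domain of $\Delta_W^{1/2}$, we have $\|Y_k\Omega\|\leq Ce^{-k/2}$ for
$k\geq0$. By \eqref{tempered}, the function
$f_k(t)=\langle\Phi,\sigma_t(Y_k)\Psi\rangle$ is then bounded by
$C'e^{-\vartheta k/2}$. It contains only frequencies $e^{ipt}$ with
$|p-k|\leq1$, so it is entire and
\begin{equation}
|f_k(z)|\leq C'e^{-\vartheta k/2}\,e^{(k+1)|\Im z|},\qquad k\geq0 .
\end{equation}
Hence $f_+=\sum_{k\geq0}f_k$ is holomorphic for $|\Im z|<\vartheta/2$. The
bounded continuous function $f-f_+$ contains only frequencies $p\leq0$, so it
extends holomorphically to the lower half plane. Thus $f$ is the continuous
boundary value of a function holomorphic in a strip, and the claim follows by
the reflection principle.

Now let $\Phi\perp\Rs(V)\Psi$, let $V_0\Subset V$, and let
$Y_1,\dots,Y_r\in\Rs(V_0)$. The function
\begin{equation}
\big\langle\Phi,\ \sigma_{t_1}\big(Y_1\,\sigma_{t_2}(Y_2\cdots
\sigma_{t_r}(Y_r))\big)\Psi\big\rangle
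\end{equation}
vanishes near the origin. In each single variable it is of the form just
considered, the factors to the left being absorbed into $\Phi$. So it vanishes
identically, and $\Phi\perp\Rs(W)\Psi$ by Lemma~\ref{subnet}(b).
\end{proof}

\subsection{Weak commutativity implies strong commutativity}

The commutant of $\As_0(W)$ is generated by $\As(W^\perp)$ and
$\Ah(W^\perp)$. Commutator vectors only give information about products of one
operator from each of these algebras. The next proposition shows that for
tempered vectors this is enough.

\begin{prop}\label{key}
Let $V_1,V_2\subset W^\perp$ be properly separated. Let
$\xi\in\overline{\As(W)_\sa\Omega}$ be orthogonal to $\Zs(V_1,V_2)$ and
tempered for both $\As(W^\perp)$ and $\Ah(W^\perp)$. Then
\begin{equation}\label{graph}
\Gamma=[\As(V_1)\Ah(V_2)(\Omega\oplus\xi)]
\end{equation}
is the graph of a closed symmetric operator $X$ affiliated with $\As_0(W)$, and
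$X\Omega=\xi$. In particular, $\xi\in\Hs_0$.
\end{prop}

\begin{proof}
Let $A\in\As(V_1)$ and $B\in\As(V_2)$. Weak locality and the orthogonality of
$\xi$ to the commutator vectors give, in turn,
\begin{equation}
\langle B^*\Omega,A\xi\rangle=\langle\Omega,BA\xi\rangle
=\langle\xi,BA\Omega\rangle=\langle\xi,AB\Omega\rangle .
\end{equation}
The two outer terms depend continuously on the pair $(B\Omega,B^*\Omega)$.
Since $\As(V_2)$ and $\Ah(V_2)$ have the same Tomita operator, they are also
equal for $B\in\Ah(V_2)$. Such a $B$ commutes with $A$. So the linear span
$\Cs$ of $\As(V_1)\Ah(V_2)$ is a $*$-algebra, and
$\langle\Omega,C\xi\rangle=\langle\xi,C\Omega\rangle$ for $C\in\Cs$. It follows
that $\langle C_1\Omega,C_2\xi\rangle=\langle C_1\xi,C_2\Omega\rangle$ for
$C_1,C_2\in\Cs$. As $\Cs\Omega$ is dense, $C\Omega\mapsto C\xi$ is a well
defined symmetric operator. Its closure $X$ has graph $\Gamma$.

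Put $\Psi=\Omega\oplus\xi$ and $V_i(t)=\lambda_W(t)V_i\subset W^\perp$. There
is a $\delta>0$ such that $V_1(s)$ and $V_2(t)$ are separated for
$|s-t|<\delta$. For such $s,t$ the algebras $\As(V_1(s))$ and $\Ah(V_2(t))$
commute, and both leave invariant the space
$\Gamma(s,t)=[\As(V_1(s))\Ah(V_2(t))\Psi]$. We may let either algebra act
first and apply Lemma~\ref{RS} to it. This gives
\begin{equation}
\Gamma(s,t)=[\As(V_1(s))\,\Ah(W^\perp)\Psi]=[\Ah(V_2(t))\,\As(W^\perp)\Psi].
\end{equation}
The first expression does not depend on $t$, and the second does not depend on
$s$. So $\Gamma(s,t)$ is locally constant on the connected set $|s-t|<\delta$,
and it equals $\Gamma$ there. By Lemma~\ref{subnet}(b), $\Gamma$ is invariant
under $\As(W^\perp)$ and $\Ah(W^\perp)$, hence under $\As_0(W)'$. This means
that $X$ is affiliated with $\As_0(W)$. Truncating $|X|$ in the polar
decomposition of $X$, we get $X_k\in\As_0(W)$ with $X_k\Omega\to\xi$.
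\end{proof}

\subsection{Tempered vectors from energy eigenstates}

We abbreviate $\Ms=\As(W_R)$ and $\Ns=\As(W_R^\perp)$, so that
$\Ah(W_R^\perp)=\Ms'$. Put $R=e^{i\pi M_{12}}$ in the case of opposite wedges
and $R=e^{i\pi H}$ in the case of conjugate wedges. Then $R^2=1$, $R\Ms R=\Ns$
and $R\Delta R=\Delta^{-1}$. The operators $R$, $J$ and $H$ commute with each
other, by \eqref{modular}.

Let $\gamma_{\ell,s}$ be the adjoint action of
$U(\lambda_{1n}(\ell)\lambda_{02}(s))$. The following formula is proved in
Appendix~\ref{formula}. For $s=0$ it is the identity from \cite[Sect.~2]{BDL}.

\begin{lemma}\label{BDL}
For $|s|\leq\ell$ one has $\gamma_{\ell,s}(\Ms)\subset\Ms$ and
\begin{equation}\label{magic}
\Delta^{1/4}\gamma_{\ell,s}(A)\Omega=e^{-(\ell H+sL)}\,\Delta^{1/4}A\Omega,
\qquad A\in\Ms,
\end{equation}
where $L$ is one of the operators $\pm M_{12}$. The joint eigenvalues $(m,j)$
of $(H,L)$ are pairs of integers with $|j|\leq m$.
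\end{lemma}

The operator $D\doteq e^{-(\log\Delta)^2}\Delta^{-1/4}$ is bounded and
injective, and it preserves every $U$-invariant closed subspace.

\begin{lemma}\label{supply}
Let $A\in\Ms_\sa$ satisfy $E_k\Delta^{1/4}A\Omega=0$ for $k<m$, and suppose
that $v=E_m\Delta^{1/4}A\Omega$ satisfies $Rv=\pm v$. Then $\xi=Dv$ lies in
$\overline{\Ms_\sa\Omega}$ and is tempered for $\Ms'$ and for $\Ns$.
\end{lemma}

\begin{proof}
Let $g$ be the Gaussian probability density with
$\int g(t)e^{ipt}dt=e^{-p^2}$. For $\ell\geq0$ put
\begin{equation}
A_\ell=e^{m\ell}\int g(t)\,\Delta^{it}\gamma_{\ell,0}(A)\Delta^{-it}\,dt
\ \in\Ms_\sa .
\end{equation}
Then $\|A_\ell\|\leq e^{m\ell}\|A\|$. By \eqref{magic},
$A_\ell\Omega=De^{-\ell(H-m)}\Delta^{1/4}A\Omega$, so
$\|A_\ell\Omega-\xi\|\leq Ce^{-\ell}$. For $Y\in\Ms'$ we obtain
\begin{equation}
\|Y\xi\|\leq e^{m\ell}\|A\|\,\|Y\Omega\|+Ce^{-\ell}\|Y\| .
\end{equation}
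If $Y\neq0$, the choice $e^{(m+1)\ell}=\|Y\|/\|Y\Omega\|$ yields
\eqref{tempered} with $\vartheta=1/(m+1)$.

Since $A=A^*$, we have $Jv=v$. The antiunitary $RJ$ commutes with $D$, because
both $R$ and $J$ invert $\Delta$. Hence $RJ\xi=\pm\xi$. As $RJ$ fixes $\Omega$
and carries $\Ms'$ onto $\Ns$, the vector $\xi$ is tempered for $\Ns$ as well.
\end{proof}

\section{Strict locality and the decay of commutators}

We can now prove the main result.

\begin{theorem}\label{main}
Let assumptions (i)--(iv) hold, $n\geq3$, and let $W_1,W_2$ be any separated
wedges. Then $\Zs(W_1,W_2)\subset\Hs\ominus\Hs_0$, and the following hold.
\begin{enumerate}
\item[(a)] If the theory is not strictly local, the lowest eigenvalue of $H$ on
$\Zs(W_1,W_2)$ is $h$.
\item[(b)] If the eigenvalues of $H$ have finite multiplicity, in particular
under condition (NC), then $\Zs(W_1,W_2)=\Hs\ominus\Hs_0$.
\end{enumerate}
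\end{theorem}

\begin{proof}
The inclusion follows from \eqref{easy}. By Lemma~\ref{third} there are wedges
$V_i\Subset W_i$ and $W$ with $V_1,V_2\subset W^\perp$. It suffices to prove
(a) and (b) for the smaller space $\Zs=\Zs(V_1,V_2)$. Since $\Zs$ is
$U$-invariant, we may assume $W=W_R$. Consider the $U$-invariant space
\begin{equation}
\Hs_1=\Hs\ominus(\Hs_0\oplus\Zs).
\end{equation}
\emph{A vector $v$ as in Lemma~\ref{supply} which lies in $\Hs_1$ is zero.}
Indeed, $\xi=Dv$ then lies in $\Hs_1$ and satisfies the hypotheses of
Proposition~\ref{key}. So $\xi\in\Hs_0\cap\Hs_1=\{0\}$, and $D$ is injective.

(a) Suppose that $E_h\Zs=0$, so that $E_h(1-P_0)\Hs\subset\Hs_1$. The vectors
$\Delta^{1/4}B\Omega$ with $B\in\Ms_\sa$ and $\varepsilon_0(B)=0$ are total in
$\Hs\ominus\Hs_0$, and they have no components of energy less than $h$. So we
can choose such a $B$, and an integer $j_0$, for which the component $v$ of
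$\Delta^{1/4}B\Omega$ in the joint eigenspace $H=h$, $L=j_0$ is not zero. Take
$2h+1$ distinct numbers $s_k\in[-1,1]$. By the Vandermonde determinant there
are real $c_k$ with
\begin{equation}
\sum_kc_k\,e^{-h-s_kj}=\delta_{jj_0},\qquad j=-h,\dots,h .
\end{equation}
Put $A=\sum_kc_k\gamma_{1,s_k}(B)\in\Ms_\sa$. By Lemma~\ref{BDL}, the vector
$\Delta^{1/4}A\Omega$ has no components of energy less than $h$, and its
component of energy $h$ is $v$. Moreover $Rv=\pm v$ and $v\in\Hs_1$. Hence
$v=0$, a contradiction.

(b) If $Z$ is a commutator of elements of $\As(V_1)$ and $\As(V_2)$, then so is
$Z^*$, and both lie in $\Ns$. Thus $JZ\Omega=\Delta^{-1/2}Z^*\Omega\in\Zs$. So
$J$ preserves $\Zs$, and hence $\Hs_1$. If $\Hs_1\neq\{0\}$, it therefore
contains a vector $v\neq0$ with $Hv=mv$, $Rv=\pm v$ and $Jv=v$. Let
$E=E_0+\dots+E_m$. The real space $E\Delta^{1/4}\Ms_\sa\Omega$ consists of
$J$-invariant vectors and is total in the finite-dimensional space $E\Hs$. So
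it contains every $J$-invariant vector of $E\Hs$. In particular, $v$ is of the
form required in Lemma~\ref{supply}. Again $v=0$, a contradiction.
\end{proof}

The number $h$ can be read off from the vacuum three-point functions. Fix
separated wedges $W_1,W_2\subset W_R^\perp$, and let
$W(\ell)=\lambda_{1n}(\ell)W_R$. The edge of this wedge has geodesic distance
$\ell$ from the edge of $W_R$. Define
\begin{equation}
\nu(\ell)\doteq\sup|\omega(A\,[B,C])|,\qquad\ell\geq0,
\end{equation}
where $A,B,C$ range over the unit balls of $\As(W_1)$, $\As(W_2)$ and
$\As(W(\ell))$, respectively.

\begin{theorem}\label{decay}
Let assumptions (i)--(iv) hold, $n\geq3$. Either the theory is strictly local,
or $h<\infty$ and
\begin{equation}
\nu(\ell)\leq2e^{-h\ell},\qquad
\lim_{\ell\to\infty}e^{h\ell}\,\nu(\ell)\ \text{ exists and is positive.}
\end{equation}
\end{theorem}

\begin{proof}
Let $h<\infty$. Since $AC\in\As(W_2^\perp)$, weak locality gives
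$\omega(ACB)=\omega(BAC)$. So $\omega(A[B,C])=\omega([A,B]C)$. Write
$Z=[A,B]^*\in\Ns$ and $C=\gamma_{\ell,0}(C_0)$, with $C_0$ in the unit ball of
$\Ms$. By \eqref{magic},
\begin{equation}
\omega(A[B,C])=\langle\Delta^{-1/4}Z\Omega,\
e^{-\ell H}\Delta^{1/4}C_0\Omega\rangle .
\end{equation}
Here $\|\Delta^{1/4}C_0\Omega\|\leq1$, while $\Delta^{-1/4}Z\Omega$ is
orthogonal to $\Hs_0$ and has norm at most $2$. This proves the upper bound. It
also shows that $e^{h\ell}\nu(\ell)$ differs by at most $2e^{-\ell}$ from
\begin{equation}
\nu_\infty=\sup|\langle E_h\Delta^{-1/4}Z\Omega,\Delta^{1/4}C_0\Omega\rangle| .
\end{equation}

Suppose that $\nu_\infty=0$. Then $E_h\Delta^{-1/4}Z\Omega=0$ for all
commutators $Z$ of elements of $\As(W_1)$ and $\As(W_2)$. Choose
$V_i\Subset W_i$, and let $Z$ now be a commutator of elements of $\As(V_1)$ and
$\As(V_2)$. The function $t\mapsto E_h\Delta^{it-1/4}Z\Omega$ vanishes for
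small $t$. It is real analytic, because $Z\Omega$ is in the domain of
$\Delta^{-1/2}$, so it vanishes for all $t$. Consequently
$E_hF(\Delta)\Delta^{-1/4}Z\Omega=0$ for all bounded Borel functions $F$, and
therefore $E_hZ\Omega=0$. This contradicts Theorem~\ref{main}(a) for the pair
$V_1,V_2$.
\end{proof}

\begin{cor}\label{BPcor}
Let assumptions (i)--(iv) hold, $n\geq3$. If
$\liminf_{\ell\to\infty}e^{m\ell}\nu(\ell)=0$, then all states of energy at
most $m$ belong to the Hilbert space $\Hs_0$ of the strictly local net $\As_0$.
If this holds for all $m$, the theory is strictly local.
\end{cor}

Since $\nu(\ell)\leq\sup\|[B,C]\Omega\|\leq\sup\|[B,C]\|$, the same conclusions
follow from the corresponding decay of these larger quantities. By
\eqref{magic}, the truncated two-point functions decay like $e^{-m_1\ell}$,
where $m_1$ is the lowest energy on $\Hs\ominus\CC\Omega$. So the core is
nontrivial as soon as commutators decay faster than correlations. The example
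in Section~\ref{example} shows that no fixed exponential decay rate of $\nu$
implies strict locality of the whole theory.

\section{Local nets on higher-dimensional AdS}\label{nets}

For $n=2$, assumptions (i)--(iv) and (NC) yield a nontrivial covariant local
net on double cones \cite[Thm.~5.2]{BS}, and it is asked there whether this
persists for $n\geq3$. We first give a criterion for the existence of
observables in double cones, and then a counterexample.

\subsection{Observables in double cones}

In this subsection $W^\perp=W'$. For a double cone $\Os$, as defined in
Appendix~\ref{geometry}, put
\begin{equation}
\Bs(\Os)\doteq\bigcap_{W\supset\Os}\As_0(W).
\end{equation}
This family is isotonous and covariant, and $\Bs(\Os_1)$ commutes with
$\Bs(\Os_2)$ whenever $\Os_1\subset W$ and $\Os_2\subset W'$ for some $W$. An
element of $\Bs(\Os)$ has to commute with arbitrarily long products of
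operators from different wedges. Nevertheless, its existence can be decided by
linear conditions on a vector, each involving only one wedge and its
complement.

\begin{theorem}\label{criterion}
Let assumptions (i)--(iv) hold, $n\geq3$. Let $T(\Os)$ be the set of vectors
$\xi\perp\Zs(W_R,W_R')$ which, for each $W\supset\Os$, lie in
$\overline{\As(W)_\sa\Omega}$ and are tempered for $\As(W')$ and $\Ah(W')$.
Then
\begin{equation}
\overline{T(\Os)}=\overline{\Bs(\Os)_\sa\Omega}.
\end{equation}
In particular, $\Bs(\Os)\neq\CC1$ if and only if $T(\Os)\neq\RR\Omega$.
\end{theorem}

\begin{proof}
The inclusion $\Bs(\Os)_\sa\Omega\subset T(\Os)$ follows from \eqref{easy} and
the definitions. Conversely, let $\xi\in T(\Os)$. By Lemma~\ref{subnet}(c),
$\xi$ is orthogonal to all spaces $\Zs(V_1,V_2)$. Every wedge contains a
properly separated pair, by Lemma~\ref{third}. So Proposition~\ref{key} gives,
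for each $W\supset\Os$, a closed symmetric operator $X_W$ affiliated with
$\As_0(W)$. Its graph is $[\As_0(W)'(\Omega\oplus\xi)]$, and thus does not
depend on the pair $V_1,V_2$ used in \eqref{graph}.

If $\Os\subset W_1\subset W_2$, a pair in $W_2'$ serves for both wedges, so
$X_{W_1}=X_{W_2}$. By Lemma~\ref{chain}, all $X_W$ coincide with one operator
$X$, which is therefore affiliated with $\Bs(\Os)$. Its truncations
$X_k\in\Bs(\Os)$ satisfy $X_k\Omega\to X\Omega=\xi$ and
$X_k^*\Omega\to X^*\Omega=\xi$. Their self-adjoint parts give the required
approximation.
\end{proof}

\subsection{A stable theory without local subnets}\label{example}

Rehren \cite{Re} observed that for $n\geq3$ the holographic image of an
additive boundary theory with a causal dynamical law has no observables in
double cones. So one cannot expect $\Bs(\Os)$ to be nontrivial even when
$\As_0=\As$. We show that the two-dimensional result fails more thoroughly:
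there need not be any local subnet, not even on wedges. The model is the even
part of the Fermi-type field of \cite[Sect.~2.3]{BS}, whose Minkowski
counterpart is studied in \cite{BS07}.

Let $\mathfrak h$ carry an irreducible scalar positive energy representation of
$G$, with integer lowest energy $m_0\geq n$. Let $K(W)\subset\mathfrak h$ be
the closed real subspaces generated by the real test functions supported in
$W$. They are total, and $K(W^\perp)$ is the symplectic complement of $K(W)$.
On the fermionic Fock space over $\mathfrak h$ put $\phi(f)=a(f)+a^*(f)$, with
$a(f)$ antilinear in $f$, so that
\begin{equation}
\phi(f)\phi(k)+\phi(k)\phi(f)=2\Re\langle f,k\rangle .
\end{equation}
The net $\Fs(W)=\{\phi(k)\mid k\in K(W)\}''$ satisfies (i)--(iv) and (NC)
\cite[Sect.~2.3 and App.~D]{BS}. These properties pass to its even part $\As$,
acting on the subspace of even particle number.

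\begin{theorem}\label{nogo}
Let $n\geq3$, let $\As$ be the even net just defined, and let $\Cs\subset\As$
be a net such that $\Cs(W)$ commutes with $\Cs(W^\perp)$. Then $\Cs(W)=\CC1$.
Hence every covariant local family of algebras on double cones which is
contained in the wedge algebras is trivial.
\end{theorem}

\begin{proof}
Fix properly separated wedges $V_1,V_2$ inside a common wedge, and regard
$\Cs(W)$ as a subalgebra of $\Fs(W)$. The algebras $\Cs(V_1)$ and $\Cs(V_2)$
commute on the whole Fock space, since $\Omega$ is separating for the algebra
of the common wedge. By covariance we may take $V_2=W_R^\perp$ and
$V_1\subset W(\ell)$ for some $\ell>0$. Formula \eqref{magic} for the net $\Fs$
then gives
\begin{equation}\label{angle}
|\langle k_1,k_2\rangle|\leq e^{-\ell}\|k_1\|\|k_2\|,\qquad k_i\in K(V_i).
\end{equation}

Let $Y\mapsto Y^\sigma$ be the parity automorphism. For $f\in\mathfrak h$ put
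$\partial_fY=\phi(f)Y-Y^\sigma\phi(f)$. This map is weakly continuous and
satisfies
\begin{equation}
\partial_f(Y_1Y_2)=(\partial_fY_1)Y_2+Y_1^\sigma\partial_fY_2,\qquad
\partial_f\phi(k)=2\Re\langle f,k\rangle .
\end{equation}
So it preserves $\Fs(W)$, and its restriction to this algebra depends only on
the functional $\Re\langle f,\cdot\rangle$ on $K(W)$. Let $\Ds(W)$ be the von
Neumann algebra generated by all $\partial_{f_1}\cdots\partial_{f_r}C$ with
$r\geq0$, $f_i\in\mathfrak h$ and $C\in\Cs(W)$. Then $\Ds\subset\Fs$ is a net,
invariant under all $\partial_f$.

We claim that $\Ds(V_1)$ and $\Ds(V_2)$ commute in the graded sense. Let
$Y_i\in\Fs(V_i)$ be homogeneous and commute in this sense, and let
$f\in\mathfrak h$. By \eqref{angle} there is an $f'\in\mathfrak h$ such that
$\Re\langle f',\cdot\rangle$ agrees with $\Re\langle f,\cdot\rangle$ on
$K(V_1)$ and vanishes on $K(V_2)$. Applying $\partial_{f'}$ to the commutation
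relation of $Y_1$ and $Y_2$, we find that $\partial_fY_1$ and $Y_2$ commute in
the graded sense. The same holds for $Y_1$ and $\partial_fY_2$. The claim
follows by induction, since the span of the generators of $\Ds(W)$ is closed
under adjoints.

Let $f\in iK(W^\perp)$ and $Y\in\Ds(W)$. Then $\partial_fY=0$, so
$Y^\sigma f=\phi(f)Y\Omega$, and therefore
\begin{equation}
(\partial_{if}Y)\Omega=(\phi(if)-i\phi(f))Y\Omega=-2i\,a(f)Y\Omega .
\end{equation}
Such $f$ are total in $\mathfrak h$, so $[\Ds(W)\Omega]$ is invariant under all
annihilation operators. It is also $U$-invariant, by Lemma~\ref{subnet}(a).

Suppose that $\Cs$ is not trivial. Then $[\Ds(W)\Omega]$ contains an
eigenvector of $H$ orthogonal to $\Omega$, and this vector has bounded particle
number. Applying annihilation operators and subtracting a multiple of $\Omega$,
we obtain a nonzero one-particle vector in $[\Ds(W)\Omega]$. By irreducibility,
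$\mathfrak h\subset[\Ds(W)\Omega]$. The conditional expectation onto $\Ds(W)$
therefore fixes each $\phi(k)$, $k\in K(W)$. Graded commutativity now gives
$\Re\langle k_1,k_2\rangle=0$ for $k_i\in K(V_i)$, and the imaginary part
vanishes as well. This is impossible, since both spaces are total.

For the last assertion, let $\Cs(W)$ be generated by the algebras of the double
cones in $W$.
\end{proof}

In this model $\Hs_0=\CC\Omega$ and $2m_0\leq h<\infty$, so $h$ can be
arbitrarily large. Its tensor product with a free Bose field has a core which
is neither trivial nor everything.

The net $\Fs$ also answers, negatively, the question in \cite[Sect.~3]{BS}
whether properly separated wedge algebras must be $C^*$-independent. For unit
vectors $k_i\in K(V_i)$, each $\phi(k_i)$ has the eigenvalue $1$. But
$\|\phi(k_1)+\phi(k_2)\|=\|k_1+k_2\|<2$ by \eqref{angle}, so no state assigns
the value $1$ to both.

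\section{Conclusions and further remarks}

Weak locality turns out to be the first case of an exact statement. With finite
multiplicities, the vectors orthogonal to all $[A,B]\Omega$ are precisely those
generated by strictly local observables. In every stable theory that is not
strictly local, commutators in three-point functions decay exponentially, at an
integer rate fixed by the energy spectrum. Violations of causality which fall
off faster than every exponential cannot occur between wedges.

Two points remain open. First, we have proved \eqref{identity} only for finite
multiplicities. Otherwise the vectors of Lemma~\ref{supply} might miss a given
invariant subspace, and we obtain only Theorem~\ref{main}(a). Second,
Theorem~\ref{criterion} is a condition on vectors and algebras. Condition (NC)
cannot replace it, by Theorem~\ref{nogo}, and we do not know whether some other
property of $U$ guarantees observables in double cones for strictly local
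theories with $n\geq3$.

\appendix

\section{Wedges and the boundary of AdS}\label{geometry}

The wedge $W'$ is the interior of the set of points $x$ with $x\cdot y>1$ for
all $y\in W$, and $-W'$ is obtained in the same way from $x\cdot y<-1$. Hence
$W\mapsto W^\perp$ reverses inclusions.

The boundary of AdS consists of the rays through the null vectors
$k=(\sin t,\mathbf n,\cos t)$, $\mathbf n\in S^{n-2}$. Each wedge $W$ meets it
in an open conformal double cone $\partial W$. This correspondence is covariant
and preserves inclusions in both directions, cf.\ \cite{Re}, and the sets
$\partial W$ form a base of the topology of the boundary. Two wedges are
separated exactly if $\pm k_1\cdot k_2>0$ for all $k_i\in\partial W_i$. The
upper sign refers to opposite wedges and the lower sign to conjugate wedges.

\begin{lemma}\label{third}
If $W_1,W_2$ are separated, there are wedges $V_i\Subset W_i$ and $W$ with
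$V_1,V_2\subset W^\perp$.
\end{lemma}

\begin{proof}
Pick $k_i\in\partial W_i$. The orthogonal complement of $k_1,k_2$ has signature
$(1,n-2)$. As $n\geq3$, it contains a vector $w$ with
$w\cdot w=-2k_1\cdot k_2$. Then $k_3=k_1+k_2+w$ is null, and
$k_3\cdot k_1=k_3\cdot k_2=k_1\cdot k_2$. Choose $\partial V_1$, $\partial V_2$
and $\partial W$ to be small neighborhoods of $k_1$, $k_2$ and $k_3$.
\end{proof}

Write the points of AdS as
$x=(\sin t,\mathbf n\sin\rho,\cos t)/\cos\rho$ with $0\leq\rho<\pi/2$. The
double cones are the images under $G$ of the regions $\Os_r=\{|t|+\rho<r\}$,
$0<r<\pi/2$.

\begin{lemma}\label{chain}
Any two wedges containing a double cone $\Os$ are joined by a finite chain of
wedges containing $\Os$, in which consecutive members are ordered by inclusion.
\end{lemma}

\begin{proof}
One has $\Os_r\subset W$ exactly if $x\cdot k>0$ for all $x\in\Os_r$ and
$k\in\partial W'$. This says that $\partial W'$ lies in the band
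$|t|<\pi/2-r$. The band is connected, since $n\geq3$. So any two sets
$\partial W'$ in it are joined by a finite chain of such sets in which
consecutive members overlap. Each overlap contains a further such set.
\end{proof}

\section{Proof of Lemma \ref{BDL}}\label{formula}

For $x\in W_R$ one has $x_1>|x_0|$ and $x_n>|x_2|$. So for $|s|\leq\ell$,
\begin{equation}
x_1\cosh\ell+x_n\sinh\ell>|x_0\cosh s+x_2\sinh s|,\qquad
x_1\sinh\ell+x_n\cosh\ell>0 .
\end{equation}
This shows that $\gamma_{\ell,s}(\Ms)\subset\Ms$. The rest of the argument
follows \cite{BDL}. The group relations give
\begin{equation}
\Delta^{it}e^{i(\ell M_{1n}+sM_{02})}\Delta^{-it}=e^{iQ(t)},
\end{equation}
where
\begin{equation}
Q(t)=\cosh(2\pi t)\,(\ell M_{1n}+sM_{02})
+\sinh(2\pi t)\,(\epsilon_1\ell H+\epsilon_2sM_{12})
\end{equation}
with fixed signs $\epsilon_1,\epsilon_2$. Put $L=-\epsilon_2M_{12}$.

The analytic vectors of $U$ are dense \cite{Ne}, and they are preserved by
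averaging against a character of the compact torus generated by $H$ and $L$. So
each joint eigenspace, with eigenvalues $(m,j)$, contains a dense set of
analytic vectors $\eta$. For such an $\eta$, for small $\ell,s$ with
$|s|\leq\ell$, and for real $|t|\leq1$, we have
\begin{equation}
\langle\eta,\Delta^{it}\gamma_{\ell,s}(A)\Omega\rangle
=\sum_{k\geq0}\frac{i^k}{k!}\,
\langle Q(\bar t\,)^k\eta,\Delta^{it}A\Omega\rangle,\qquad A\in\Ms .
\end{equation}
If $\ell$ is small enough, depending on $\eta$ only, the series converges
uniformly for complex $|t|\leq1$ with $-1/2\leq\Im t\leq0$. Both sides are
continuous on this set and holomorphic in its interior, so they agree on it. At
$t=-i/4$ we get
\begin{equation}
\langle\eta,\Delta^{1/4}\gamma_{\ell,s}(A)\Omega\rangle
=e^{\epsilon_1\ell m-sj}\,\langle\eta,\Delta^{1/4}A\Omega\rangle .
\end{equation}
By iteration this holds for all $|s|\leq\ell$. The left-hand side is bounded by
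$\|\eta\|\|A\|$, the vectors $\Delta^{1/4}A\Omega$ are dense, and $H$ has a
positive eigenvalue. Letting $\ell\to\infty$ with $s=0$ shows that
$\epsilon_1=-1$, and $s=\pm\ell$ then gives $|j|\leq m$. This proves
\eqref{magic}. \hfill$\square$

\end{document}
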